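\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of the square-root bound\\ for card guessing with partial feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformly shuffled deck has $n$ labels, each on $m$ cards. A player guesses the labels one card at a time and learns only which guesses are right. Nie showed that the expected score is at most $m+500\sqrt m$ when $n\ge 1200\sqrt m$.

We give a short, self-contained proof that the expected score of every strategy is within $7\sqrt m$ of $m$, for all $m$ and $n$. In particular, the condition on $n$ can be removed, as Nie conjectured.
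\end{abstract}

\section{Introduction}

Let $m$ and $n$ be positive integers, and shuffle uniformly a deck in which each of the labels $1,\ldots,n$ appears on $m$ cards. The cards are dealt face down, one per round. In every round the Guesser names a label and hears whether the card carries it; nothing else is revealed. This is card guessing with \emph{partial feedback}. We write $P(\mathcal G)$ for the number of correct guesses made by a strategy $\mathcal G$. Repeating one label scores exactly $m$, and the question is how far the feedback can move $\E(P(\mathcal G))$ from this value.

The case $n=2$ goes back to Blackwell and Hodges \cite{BH}, who used it to measure selection bias in clinical trials. Larger decks arise in tests of extrasensory perception \cite{D}, and Diaconis and Graham \cite{DG} solved the case $m=1$. For $n$ large in terms of $m$, Diaconis, Graham, He and Spiro \cite{DGHS} obtained the upper bound $m+O(m^{3/4}\log^{1/4}m)$. Diaconis, Graham and Spiro showed that a deviation of order $\sqrt m$ is achievable in either direction.

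\begin{theorem}[\cite{DGS}]\label{thm-DGS}
For $n\ge 8m$, some strategy has expected score at least $m+\frac1{40}\sqrt m$, and some strategy has expected score at most $m-\frac1{40}\sqrt m$.
\end{theorem}

Nie proved an upper bound of the same order, and conjectured that its hypothesis is unnecessary.

\begin{theorem}[\cite{Nie}]\label{thm-Nie}
For $n\ge1200\sqrt m$, every strategy $\mathcal G$ satisfies $\E(P(\mathcal G))\le m+500\sqrt m$.
\end{theorem}

More recently, Luo \cite{Luo} proved that $\E(P(\mathcal G))<(e-1)m$ for all $m$ and $n$, and that $\E(P(\mathcal G))\ge m-3m^{3/4}$ for $n\ge m$. Our aim is a simpler proof of Theorem \ref{thm-Nie}. The argument yields the following stronger statement.

\begin{theorem}\label{main-thm}
For all positive integers $m,n$ and every strategy $\mathcal G$,
$$\left|\E(P(\mathcal G))-m\right|\le 1+\sqrt{8\pi m}\le 7\sqrt m.$$
\end{theorem}

This proves Nie's conjecture and improves the error term in Luo's lower bound to $O(\sqrt m)$. By Theorem \ref{thm-DGS}, the order $\sqrt m$ is optimal on both sides when $n\ge 8m$.

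The proof in \cite{Nie} starts from two results of \cite{DGHS}: a one-sided estimate for the chance of a correct guess, and a tail bound for the score. It then couples the game to an auxiliary process, builds a supermartingale for each label, and treats heavily guessed labels separately by a stopping time. We need none of these steps. We follow the exact conditional distribution of the label of the bottom card, which is automatically a martingale. One correlation inequality bounds its increments, and a second moment computation finishes the proof.

Several ingredients have earlier sources. The bottom card stands in for the next card already in \cite[Section 3.2]{DGHS}. Controlling the adaptively chosen label by a sum of squares over all labels is an idea of \cite{Nie}, also used in \cite{Luo}. The correlation inequality, Lemma \ref{switch}, is a known fact about matchings, and we include its standard alternating path proof; see Heilmann and Lieb \cite{HL} for the method and M\'esz\'aros \cite{Mes} for a more general inequality. What is new here, as far as we know, is its application to this martingale and the resulting variance estimate, Lemma \ref{variance}.

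\section{Proof of Theorem \ref{main-thm}}

\subsection{The distribution $p_t$ of the bottom label}

Put $N=mn$. A randomized strategy is a mixture of deterministic ones, so we may assume that $\mathcal G$ is deterministic. Regard the $N$ cards as distinguishable, and let $x_1,\ldots,x_N$ be their uniformly random order. Let $g_t$ be the label guessed in round $t$, and let $y_t\in\{0,1\}$ indicate whether this guess is correct. Thus $g_{t+1}$ is a function of $y_{\le t}:=(y_1,\ldots,y_t)$. We write $\Prob_t$ and $\E_t$ for probability and expectation given $y_{\le t}$. Throughout,
$$L:=N-t$$
is the number of cards left after round $t$, and $\|\cdot\|$ is the Euclidean norm.

For $0\le t\le N-1$, define a probability vector $p_t\in\mathbb R^n$ by
$$p_t(k):=\Prob_t(x_N\text{ has label }k).$$
By the tower property, $(p_t)$ is a martingale. It starts at $p_0=(\frac1n,\ldots,\frac1n)$.

Fix a value of $y_{\le t}$ that has positive probability; this also fixes $g_1,\ldots,g_{t+1}$. Let $A_i$ be the set of cards labeled $g_i$ if $y_i=1$, and the set of all other cards if $y_i=0$. By induction on the rounds, this feedback occurs exactly when $x_i\in A_i$ for all $i\le t$. So under $\Prob_t$, the sequence $(x_1,\ldots,x_t)$ is uniform on the set $\Omega$ of sequences of distinct cards with $x_i\in A_i$, and the other $L$ cards follow in uniformly random order. In particular $x_{t+1}$ and $x_N$ have the same conditional distribution, so
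\begin{equation}\label{next}
\E_t(y_{t+1})=p_t(g_{t+1}).
\end{equation}

For a card $c$, let $\Omega_c$ be the set of sequences in $\Omega$ that omit $c$. The first lemma says that the events of two given cards being still in the deck are negatively correlated.

\begin{lemma}\label{switch}
For distinct cards $c$ and $d$, we have $|\Omega_c\cap\Omega_d|\,|\Omega|\le|\Omega_c|\,|\Omega_d|$.
\end{lemma}

\begin{proof}
View an element of $\Omega$ as a matching that joins each position $i\le t$ to a card of $A_i$. Given $(\sigma,\tau)\in(\Omega_c\cap\Omega_d)\times\Omega$, draw $\sigma$ in red and $\tau$ in blue, keeping common edges twice. Each position meets one edge of each color, each card meets at most one of each color, and $d$ meets no red edge. Hence the component of $d$ is a path starting at $d$, possibly of length zero, with edges colored blue, red, blue, and so on. Every card on it other than $d$ is reached by a red edge, so $c$ is not on it.

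Exchange the two colors on this component. The new red and blue matchings again lie in $\Omega$; the red one still omits $c$, and the blue one omits $d$. Exchanging the colors on the component of $d$ a second time recovers $(\sigma,\tau)$. We have therefore defined an injection into $\Omega_c\times\Omega_d$.
\end{proof}

It follows that one round can raise a coordinate of $p_t$ only slightly.

\begin{lemma}\label{growth}
For $0\le t\le N-2$ and every label $k$, we have $(L-1)\,p_{t+1}(k)\le L\,p_t(k)$.
\end{lemma}

\begin{proof}
For distinct cards $c$ and $d$, Lemma \ref{switch} gives
$$\Prob_t(x_{t+1}=c,\ x_N=d)=\frac{|\Omega_c\cap\Omega_d|}{L(L-1)|\Omega|}\le\frac{L}{L-1}\cdot\frac{|\Omega_c|}{L|\Omega|}\cdot\frac{|\Omega_d|}{L|\Omega|},$$
that is,
$$\Prob_t(x_{t+1}=c,\ x_N=d)\le\frac L{L-1}\,\Prob_t(x_{t+1}=c)\,\Prob_t(x_N=d).$$
The last inequality also holds for $c=d$, when its left side is zero. Fix a possible value of $y_{t+1}$, with corresponding set $A_{t+1}$. Sum over $c\in A_{t+1}$ and over the cards $d$ labeled $k$, and divide by $\Prob_t(x_{t+1}\in A_{t+1})$.
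\end{proof}

\subsection{Deviation of $p_t$ from $p_0$}

We now bound the variance of one step. This is where it matters that the feedback has only two possible values.

\begin{lemma}\label{variance}
For $0\le t\le N-2$, we have
$$(L-1)^2\,\E_t\left(\|p_{t+1}-p_t\|^2\right)\le L\,\|p_t-p_0\|^2+\frac4n.$$
\end{lemma}

\begin{proof}
Condition on $y_{\le t}$, and set
$$\nu:=L\,p_t-(L-1)\,p_{t+1},\qquad a:=\max_k p_t(k),\qquad q:=p_t(g_{t+1})\le a.$$
By Lemma \ref{growth}, $\nu$ is a probability vector. It satisfies $\nu(k)\le L\,p_t(k)$ and $\E_t(\nu)=p_t$, and the quantity to be bounded equals $\E_t(\|\nu-p_t\|^2)$.

If $q\in\{0,1\}$, then $\nu=p_t$ and we are done. Otherwise, by (\ref{next}), $\nu$ takes a value $\alpha$ with probability $q$ and a value $\beta$ with probability $1-q$. Since $\alpha-p_t=(1-q)(\alpha-\beta)$, we have
$$\E_t\left(\|\nu-p_t\|^2\right)=q(1-q)\|\alpha-\beta\|^2=q\,\big(\langle\alpha-p_t,\alpha\rangle-\langle\alpha-p_t,\beta\rangle\big).$$
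Both inner products are weighted averages of the coordinates of $\alpha-p_t$. These coordinates lie in $[-1,1]$ and also in $[-a,(L-1)a]$, so the inner products differ by at most $u:=\min\{2,La\}$. Hence $\E_t(\|\nu-p_t\|^2)\le au$.

Finally, let $\delta:=a-\frac1n$, so that $\delta^2\le\|p_t-p_0\|^2$. Using $u\le La$ and then $u\le2$, we get
$$au\le 2au-\frac{u^2}{L}=\frac{2u}{n}+L\delta^2-\frac{(u-L\delta)^2}{L}\le\frac4n+L\,\|p_t-p_0\|^2.\qedhere$$
\end{proof}

These estimates telescope.

\begin{lemma}\label{moment}
For $0\le t\le N-2$, we have
$$\E\left(\|p_t-p_0\|^2\right)\le\frac{4\log(N/L)}{n(L-1)}.$$
\end{lemma}

\begin{proof}
Let $v_t:=\E(\|p_t-p_0\|^2)$. Martingale increments are orthogonal, so Lemma \ref{variance} gives
$$v_{t+1}=v_t+\E\left(\|p_{t+1}-p_t\|^2\right)\le\frac{L^2-L+1}{(L-1)^2}\,v_t+\frac{4}{n(L-1)^2}.$$
Multiply by $L-2$. Since $(L-2)(L^2-L+1)=(L-1)^3-1$ and $L(L-2)=(L-1)^2-1$, we obtain
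$$(L-2)\,v_{t+1}\le(L-1)\,v_t+\frac4{nL}\le(L-1)\,v_t+\frac4n\log\frac L{L-1}.$$
As $v_0=0$, induction on $t$ shows that $(L-1)\,v_t\le\frac4n\log(N/L)$.
\end{proof}

\subsection{Deviation of the expected score from $m$}

It remains to add up the rounds.

\begin{proof}[Proof of Theorem \ref{main-thm}]
By (\ref{next}) and the Cauchy--Schwarz inequality,
$$\left|\E(y_{t+1})-\frac1n\right|\le\E\left(\left|p_t(g_{t+1})-\frac1n\right|\right)\le\sqrt{\E\left(\|p_t-p_0\|^2\right)}.$$
Apply Lemma \ref{moment} for $0\le t\le N-2$, and use $|\E(y_N)-\frac1n|\le1$ for the last round. This gives
$$\left|\E(P(\mathcal G))-m\right|\le1+\frac2{\sqrt n}\sum_{L=2}^N\sqrt{\frac{\log(N/L)}{L-1}}\le1+\frac2{\sqrt n}\int_0^N\sqrt{\frac{\log(N/x)}{x}}\,dx,$$
because the $L$-th summand is at most the integrand on $(L-2,L-1)$. The substitution $x=Ne^{-s}$ turns the integral into $\sqrt N\int_0^\infty\sqrt s\,e^{-s/2}\,ds=\sqrt{2\pi N}$. Since $N=mn$, the bound equals $1+\sqrt{8\pi m}$, which is at most $7\sqrt m$.
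\end{proof}

\end{document}
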